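\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmi}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CI}{\mathcal{C}^\infty}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\oX}{\overline{X}}
\newcommand{\Xeven}{\overline{X}_{\mathrm{even}}}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

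\begin{document}

\title[Resonances for differential forms]{Resonances for differential forms on static spacetimes via the Maxwell energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hintz and Vasy which describes the resonances of $d+\delta$ and of the Hodge d'Alembertian in the closed upper half plane, on static spacetimes bounded by non-degenerate horizons. A single energy identity for closed and coclosed forms excludes all non-zero frequencies, and the zero resonance of $d+\delta$ is simple by Cartan's formula. The argument also determines the stationary solutions of $(d+\delta)u=0$ completely, as well as the order of the zero resonance of the wave operator. We recover the asymptotics of form-valued waves on slowly rotating Kerr--de Sitter spacetimes.
\end{abstract}

\maketitle

\section{Introduction}
\label{SecIntro}

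On a Lorentzian manifold, consider the operators $D=d+\delta$ and $\Box=D^2$ on complex differential forms of all degrees. When the spacetime is stationary and bounded by horizons, the late time behavior of solutions of $Du=0$ and $\Box u=0$ is governed by resonances, that is, by the frequencies $\sigma$ of solutions with time dependence $e^{-i\sigma t}$ which are smooth across the future horizons. For a large class of static spacetimes, Hintz and Vasy \cite{HVForms} proved that $\sigma=0$ is the only resonance with $\Im\sigma\geq 0$, and they related the stationary solutions to de Rham cohomology. The purpose of this paper is to give a simpler proof of this result, stated as Theorem~\ref{ThmMain} below. We also derive its principal application:

\begin{thmi}[{\cite[Theorem~1]{HVForms}}]
\label{ThmKdS}
Fix a black hole mass $M_\bullet>0$ and a cosmological constant $\Lambda>0$ with $9\Lambda M_\bullet^2<1$, and let the angular momentum $a$ be small. On a neighborhood of the domain of outer communications of Kerr--de Sitter space, let $u$ solve $\Box u=0$ with smooth initial data. Then $u$ converges, exponentially fast in a time function $t_*$ which is regular at the future horizons, to a stationary solution. In degrees $0,\ldots,4$, the spaces of stationary solutions have dimensions $1,2,2,2,1$. In degrees $0$, $2$, $4$ they are spanned by $1$, by the real and imaginary parts of the Coulomb field \eqref{EqCoulomb}, and by the volume form, respectively. If $Du=0$, the limit vanishes in degrees $1$ and $3$.
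\end{thmi}

\subsection{Outline of the general result}

Let $\oX$ be a compact connected oriented manifold of dimension $n-1$, with interior $X$ and with non-empty boundary $Y=\bigsqcup Y_i$. On $M=\R_t\times X$, consider a metric
\begin{equation}
\label{EqMetric}
  g=\alpha^2\,dt^2-h,
\end{equation}
where $\alpha$ is a boundary defining function and $h$ a smooth Riemannian metric on $\oX$. Assume that in a collar neighborhood of each component $Y_i$,
\begin{equation}
\label{EqCollar}
  h=b(\alpha^2,y)^2\,d\alpha^2+\gamma(\alpha^2,y,dy),\qquad b(0,y)=\beta_i>0,
\end{equation}
with $\beta_i$ constant. As we recall in Section~\ref{SecSetup}, $g$ then extends across the horizons to a stationary metric on $\wt M=\R_{t_*}\times\wt X$. The families
\[
  \wt D(\sigma)=e^{i\sigma t_*}De^{-i\sigma t_*},\qquad \wt\Box(\sigma)=\wt D(\sigma)^2
\]
act on the space $\cS$ of smooth stationary forms on $\wt M$ and have meromorphic inverses, whose poles are by definition the \emph{resonances} of $D$ and $\Box$. As in \cite{HVForms}, the spaces of \emph{zero resonant states} are $\cH=\ker\wt D(0)$ and $\cK=\ker\wt\Box(0)$. Superscripts denote form degrees.

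\begin{thmi}
\label{ThmMain}
Assume \eqref{EqMetric} and \eqref{EqCollar}.
\begin{enumerate}
\item\label{ItLocation} In $\Im\sigma\geq 0$, both $D$ and $\Box$ have exactly one resonance, namely $\sigma=0$. Zero resonant states are smooth.
\item\label{ItSimple} The pole of $\wt D(\sigma)^{-1}$ at $0$ is simple, and $\cH=\{u\in\cS\colon du=0,\ \delta u=0\}$. In particular, $\cH=\bigoplus_k\cH^k$ and $\cH^k\subset\cK^k$.
\item\label{ItCoho} There is a canonical short exact sequence
\begin{equation}
\label{EqSequence}
  0\to H^k(\oX)\oplus H^{k-1}(\oX,Y)\to\cK^k\to H^{k-1}(Y)\to 0,
\end{equation}
in which the image of $H^k(\oX)\oplus H^{k-1}(\oX,Y)$ is $\cH^k$.
\item\label{ItStar} The Hodge star gives isomorphisms $\cH^k\cong\cH^{n-k}$ and $\cK^k\cong\cK^{n-k}$.
\end{enumerate}
\end{thmi}

This contains the main theorem \cite[Theorem~2]{HVForms}, with the same maps. There, $\cH^k$ is described by an exact sequence
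\[
  0\to H^k(\oX)\oplus H^{k-1}(\oX,Y)\to\cH^k\to H^{k-1}(Y);
\]
part~\eqref{ItCoho} says in addition that the last arrow is always zero. It follows that the pole of $\wt\Box(\sigma)^{-1}$ at $0$ is simple if and only if the natural map $H^*(\oX,Y)\to H^*(\oX)$ vanishes, see Corollary~\ref{CorOrder}.

The idea of the proof is to work with \emph{Maxwell fields}, by which we mean forms $u$ of any degree with $du=0$ and $\delta u=0$. Unlike general solutions of $Du=0$ or $\Box u=0$, they come with an evident positive conserved energy. Nothing is lost by this restriction: if $\Box u=0$, then $\delta du=-d\delta u$ is a Maxwell field; if it vanishes, then $du$ and $\delta u$ are Maxwell fields; and if these vanish, then $u$ is one. Now a non-trivial Maxwell field of frequency $\sigma\neq 0$, $\Im\sigma\geq 0$, loses energy through every horizon, as one sees from its first non-zero Taylor coefficient there. Since its energy cannot decrease, there is no such field. At $\sigma=0$, we show that a stationary form which is both exact and coexact vanishes. Applying this to $dw=-\delta w$ and to $\cL_{\pa_t}w$, where $Dw=0$, gives part~\eqref{ItSimple}.

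The proof of Theorem~\ref{ThmMain} uses three outside results: Vasy's Fredholm theory, which is needed to define resonances, Aronszajn's unique continuation theorem, and classical de Rham and Hodge theory.

\subsection{Previous and related work}

The only earlier proof in this generality that we know of is the original one. It treats $\Im\sigma>0$ by means of a family of non-Hermitian inner products, and real $\sigma\neq 0$ by a boundary pairing for an auxiliary second order equation, followed by indicial root analysis and unique continuation at infinity. The simplicity of the pole is deduced from a quantitative resolvent bound, and the description of $\cH$ from a second boundary pairing. Sections~\ref{SubsecNonzero} and \ref{SubsecZero} replace these four arguments. Section~\ref{SubsecCoho} keeps the plan of \cite[\S3.4]{HVForms}: the boundary map $R$, the complex $\cD$ with its Riemannian inner product, and the decomposition into the kernel and range of $\Box$ all come from there. Our proofs are shorter because we only integrate by parts within $\cD$, where no boundary terms arise. The dimension count in Section~\ref{SecKdS} also follows \cite{HVForms}. We do not assume any result of that paper.

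The unique continuation statement in Lemma~\ref{LemmaUC} is known: it follows from theorems of Mazzeo \cite{Mazzeo} outside the horizons and of Vasy \cite{VasydS} beyond them (see also Zworski \cite{Zworski}). We include a direct proof by standard multiplier estimates. Our energy identity is Poynting's theorem, and the integration by parts in Lemma~\ref{LemmaNoHair} is of the kind used for no-hair theorems since Bekenstein \cite{Bekenstein}. For $1$-forms on Kerr spacetimes, mode stability was proved by H\"afner, Hintz and Vasy \cite[\S7]{HHV} for slow rotation, and by Andersson, H\"afner and Whiting \cite[\S5]{AHW} in general; the latter paper also passes from the wave equation to a Maxwell field. For scalar waves on Kerr--de Sitter space, Hintz \cite{HintzKG} has recently removed the smallness assumption on $a$.

\subsection{Structure of the paper}

Section~\ref{SecSetup} describes the extended spacetime, states the Fredholm theory, and proves unique continuation. Theorem~\ref{ThmMain} is proved in Section~\ref{SecRes}, and Theorem~\ref{ThmKdS} in Section~\ref{SecKdS}.

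\section{Analytic setup}
\label{SecSetup}

We use the same extension as \cite{HVForms}. Write $\beta=\beta_i$ near $Y_i$. Let $\mu=\alpha^2$, and let $\Xeven$ be $\oX$ with $(\mu,y)$ as smooth coordinates near $Y$. Put $t_*=t-F$, where $F\in\CI(X)$ is real and $F+\beta\log\alpha$ is a smooth function of $\mu$ near $Y$. Since $b-\beta$ vanishes at $\mu=0$, we have
\[
  \xi:=dt+b\,\frac{d\alpha}{\alpha}=dt_*-c\,d\mu,\qquad g=\mu\,\xi^2-b\,\xi\,d\mu-\gamma,
\]
with $c(\mu,y)$ smooth. Thus $g$ is Lorentzian up to $\mu=0$, and one chooses $F$ so that $dt_*$ is timelike. Extending $b,c,\gamma$ smoothly to $-\eps_0\leq\mu\leq 0$, with $\eps_0>0$ small, defines the compact manifold with boundary $\wt X$ and the metric $g$ on $\wt M=\R_{t_*}\times\wt X$. We continue to write $\pa_t$ for the Killing field $\pa_{t_*}$. A \emph{mode} of frequency $\sigma$ is an element of $e^{-i\sigma t_*}\cS$.

The definition of resonances rests on the following result of Vasy \cite[Theorem~1.2, \S2, \S4.8]{VasyKdS}; see \cite[\S2.1.3]{HVSemi} for the treatment of the spacelike boundary $\mu=-\eps_0$. Let $H^m$ be the Sobolev space of stationary forms, regarded as extendible distributions on $\wt X$. Given $C>0$, for all large $m$ the operators
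\begin{equation}
\label{EqFredholm}
  \wt\Box(\sigma)\colon\{u\in H^m\colon\wt\Box(0)u\in H^{m-1}\}\to H^{m-1},\qquad\Im\sigma>-C,
\end{equation}
form a holomorphic family of Fredholm operators of index $0$, invertible for large positive imaginary $\sigma$. Moreover, an element $u$ of the domain is smooth whenever $\wt\Box(\sigma)u$ is. Consequently, resonant states are smooth, and $\wt\Box(\sigma)^{-1}$ and $\wt D(\sigma)^{-1}=\wt D(\sigma)\wt\Box(\sigma)^{-1}$ are meromorphic families of operators on $\cS$. This theory applies equally after adding arbitrary stationary lower order terms to $\Box$, and it does not locate the resonances.

On either side $\pm\mu>0$ of $Y$, put $\alpha=|\mu|^{1/2}$ and
\[
  e^1=b\,d\alpha,\qquad e^0=\alpha\xi-e^1,\qquad\text{so that}\quad g=\pm\bigl((e^0)^2-(e^1)^2\bigr)-\gamma.
\]
In $\mu>0$, we have $e^0=\alpha\,dt$. A form near $Y$ can be written in two ways,
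\begin{align*}
  u&=u_0+e^0\wedge u_1+e^1\wedge u_2+e^0\wedge e^1\wedge u_3\\
   &=\wt u_0+\xi\wedge\wt u_1+d\mu\wedge\wt u_2+\xi\wedge d\mu\wedge\wt u_3,
\end{align*}
with coefficients valued in $\Lambda Y$. It is smooth on $\wt M$ precisely when the $\wt u_\ell$ are smooth in $(t_*,\mu,y)$, and
\begin{equation}
\label{EqFrames}
  u_0=\wt u_0,\quad u_1=\alpha^{-1}\wt u_1,\quad u_2=\alpha^{-1}\wt u_1\pm 2\alpha b^{-1}\wt u_2,\quad u_3=\pm 2b^{-1}\wt u_3.
\end{equation}

\begin{lemma}
\label{LemmaUC}
Let $u$ be a mode with $\Box u=0$ which vanishes to infinite order at some $Y_i$. Then $u=0$ on $\wt M$. In particular, this holds if $u=0$ on $M$.
\end{lemma}

\begin{proof}
Work near $Y_i$ in $\pm\mu>0$, and let $U=(u_0,\ldots,u_3)|_{t_*=0}$. In the coframe $e^0,e^1,dy$, the coefficients of $\alpha\,dt_*$, $\alpha\,de^0$, $de^1$ and of the Hodge star are smooth in $(\alpha,y)$. Hence $\alpha d$, $\alpha\delta$ and $\alpha^2\Box$ act on $U$ as matrices of polynomials in $\alpha\pa_\alpha$ and $\alpha\pa_y$ with smooth coefficients. The second order part of $\pm\alpha^2b^2\Box$ is scalar and equals $(\alpha\pa_\alpha)^2\pm\alpha^2b^2\gamma^{jl}\pa_{y_j}\pa_{y_l}$.

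Let $s=-\log\alpha$, and denote $\pa_s$ by a prime. Fix an $L^2$ inner product and a connection $\nabla$ for forms on $Y_i$, both independent of $s$, and define symmetric operators $A(s)\geq 0$ by
\[
  \la AU,U\ra=e^{-2s}\int_{Y_i}b^2\gamma^{jl}\la\nabla_jU,\nabla_lU\ra.
\]
Then $-CA\leq A'\leq CA$, and $A'\leq-A$ for $s\geq s_0$ if $s_0$ is large. The equation $\Box u=0$ gives
\begin{equation}
\label{EqIneq}
  \|U''\mp AU\|^2\leq CE,\qquad E:=\|U\|^2+\|U'\|^2+\la AU,U\ra.
\end{equation}
By assumption, $U$ and its derivatives decay faster than any exponential as $s\to\infty$.

In $\mu<0$, \eqref{EqIneq} implies $|E'|\leq C_1E$. Thus $e^{C_1s}E\geq 0$ is non-decreasing and tends to $0$, so $U=0$ there.

In $\mu>0$, let $\chi(s)$ be a smooth cutoff, equal to $0$ for $s\leq s_0$ and to $1$ for $s\geq s_0+1$. For $\tau\geq 1$, put
\[
  W=e^{\tau s}\chi U,\qquad f=e^{\tau s}(\pa_s^2-A)(\chi U)=W''-2\tau W'+\tau^2W-AW.
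\]
Integration by parts in $s$ gives
\begin{align*}
  \Re\int\la f,W-4W'\ra\,ds&=\int\Bigl((8\tau-1)\|W'\|^2+\tau^2\|W\|^2-\la(A+2A')W,W\ra\Bigr)ds\\
  &\geq Q:=\int\Bigl(\tau\|W'\|^2+\tau^2\|W\|^2+\la AW,W\ra\Bigr)ds.
\end{align*}
Since $\int\|W-4W'\|^2\,ds\leq 25Q/\tau$, the Cauchy--Schwarz inequality and \eqref{EqIneq} yield
\[
  \tau Q\leq 25\int\|f\|^2\,ds\leq C_2\bigl(Q+e^{2\tau(s_0+1)}\bigr),
\]
where the last term accounts for derivatives of $\chi$, and $C_2$ is independent of $\tau$. So $Q\leq e^{2\tau(s_0+1)}$ for all large $\tau$, which forces $U=0$ for $s>s_0+1$.

Over $X$, the operator $\wt\Box(\sigma)$ has the scalar principal part of the Laplacian of $h$. By Aronszajn's theorem \cite{Aronszajn}, a solution of such a system on a connected manifold vanishes identically if it vanishes on a non-empty open set. Hence $u=0$ on $M$. In particular, $u$ vanishes to infinite order at every component of $Y$, and the argument for $\mu<0$ applies to each of them.
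\end{proof}

\section{Resonances in \texorpdfstring{$\Im\sigma\geq 0$}{the closed upper half plane}}
\label{SecRes}

On $M$, write $u=u_T+\alpha\,dt\wedge u_N$, where $u_T,u_N$ are $t$-dependent forms on $X$. Near $Y$, this means $u_T=u_0+e^1\wedge u_2$ and $u_N=u_1+e^1\wedge u_3$. Let $d_X,\delta_X$ be the differential and codifferential of $(X,h)$. The volume density of $g$ is $\alpha|dt\,dh|$, and the squared length of a $k$-form is $(-1)^k(|u_T|^2-|u_N|^2)$. Therefore
\begin{equation}
\label{EqSplit}
\begin{aligned}
  (du)_T&=d_Xu_T,&\alpha(du)_N&=\pa_tu_T-d_X(\alpha u_N),\\
  (\delta u)_N&=\delta_Xu_N,\qquad&\alpha(\delta u)_T&=-\pa_tu_N-\delta_X(\alpha u_T).
\end{aligned}
\end{equation}

A \emph{Maxwell mode} is a mode $u$ with $du=0$ and $\delta u=0$. Then $\star u$ and the pure degree parts of $u$ are Maxwell modes as well, and by \eqref{EqSplit},
\begin{equation}
\label{EqMaxwell}
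  d_X(\alpha u_N)=-i\sigma u_T,\qquad\delta_X(\alpha u_T)=i\sigma u_N.
\end{equation}
For small $\eps>0$, the region $\{\alpha\geq\eps\}\subset X$ has outward unit conormal $-e^1$, so Green's formula reads
\[
  \int_{\alpha\geq\eps}\bigl(\la d_X(\alpha u_N),\alpha u_T\ra-\la\alpha u_N,\delta_X(\alpha u_T)\ra\bigr)|dh|=-\eps^2\int_{\alpha=\eps}\la u_1,u_2\ra\,|d\gamma|.
\]
Inserting \eqref{EqMaxwell} and taking real parts, we obtain the \emph{energy identity}
\begin{equation}
\label{EqEnergy}
  (\Im\sigma)\int_{\alpha\geq\eps}\bigl(|u_T|^2+|u_N|^2\bigr)\,\alpha|dh|+\Re\int_{\alpha=\eps}\la\alpha u_1,\alpha u_2\ra\,|d\gamma|=0,
\end{equation}
which we use at $t=0$.

\subsection{Absence of non-zero resonances}
\label{SubsecNonzero}

\begin{prop}
\label{PropNonzero}
Let $\Im\sigma\geq 0$, $\sigma\neq 0$. Every mode $u$ of frequency $\sigma$ with $\Box u=0$ vanishes.
\end{prop}

\begin{proof}
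Suppose first that $u$ is a non-zero Maxwell mode, which we may take to be of pure degree. Fix a component $Y_i$. By \eqref{EqFrames} and the definition of $t_*$, each $\alpha u_\ell$ is the product of $e^{-i\sigma t}\alpha^{-i\beta\sigma}$ and a smooth function of $(\alpha,y)$. By Lemma~\ref{LemmaUC}, the Taylor series of these four functions at $\alpha=0$ are not all zero. So for some integer $j\geq 0$,
\[
  \alpha u_\ell=e^{-i\sigma t}\alpha^{j-i\beta\sigma}\bigl(w_\ell(y)+\cO(\alpha)\bigr),\qquad(w_0,w_1,w_2,w_3)\not\equiv 0,
\]
with smooth remainders. The two components of the first equation in \eqref{EqMaxwell} are
\[
  -i\sigma u_0=\alpha\,d_Yu_1,\qquad-i\sigma b\,u_2=\pa_\alpha(\alpha u_1)-\alpha\,d_Y(bu_3).
\]
Since $\sigma\neq 0$, their leading terms give
\[
  w_0=0,\qquad-i\beta\sigma w_2=(j-i\beta\sigma)w_1.
\]
Up to an overall sign, $\star u$ has the components $(\pm{\star_\gamma u_3},\star_\gamma u_2,\star_\gamma u_1,\pm{\star_\gamma u_0})$; the middle signs agree because the Hodge star of the Lorentzian plane interchanges $e^0$ and $e^1$. The same equations for $\star u$ therefore give
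\[
  w_3=0,\qquad-i\beta\sigma w_1=(j-i\beta\sigma)w_2.
\]
Subtracting, we find $(j-2i\beta\sigma)(w_1-w_2)=0$. The first factor is non-zero by our assumptions on $\sigma$, so $w_1=w_2\not\equiv 0$. Hence the contribution of the collar of $Y_i$ to the second term of \eqref{EqEnergy} is
\[
  \eps^{2j+2\beta\Im\sigma}\bigl(\|w_1\|_{L^2(Y_i)}^2+\cO(\eps)\bigr),
\]
which is positive for small $\eps$. This holds for every $i$, while the first term of \eqref{EqEnergy} is non-negative, a contradiction.

Thus all Maxwell modes of frequency $\sigma$ vanish. If now $\Box u=0$, then $\delta du=-d\delta u$ is a Maxwell mode, hence zero. Therefore $du$ and $\delta u$ are Maxwell modes, hence zero. So $u$ is a Maxwell mode, and $u=0$.
\end{proof}

Since $D1=0$, zero is a resonance of both operators. Together with the properties of \eqref{EqFredholm}, this proves Theorem~\ref{ThmMain}\eqref{ItLocation}.

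\subsection{Analysis of the zero resonance}
\label{SubsecZero}

For $u\in\cS$, define
\[
  Ru=\wt u_1|_Y\in\CI(Y;\Lambda Y),\qquad\cD=\{u\in\cS\colon Ru=0\}.
\]
By \eqref{EqFrames}, both $\alpha u_1$ and $\alpha u_2$ tend to $Ru$ as $\alpha\to 0$, and for $u\in\cD$ the forms $u_T,u_N$ are smooth on $\oX$.

\begin{lemma}
\label{LemmaNoHair}
Every stationary Maxwell field $u$ lies in $\cD$. If moreover $u$ and $\star u$ are exact on $M$, with primitives which need not be stationary, then $u=0$.
\end{lemma}

\begin{proof}
Letting $\eps\to 0$ in \eqref{EqEnergy} with $\sigma=0$ gives $\int_Y|Ru|^2\,|d\gamma|=0$.

If $u$ is exact on $M$, then its pullback $u_T$ to $\{t=0\}$ is exact on $X$. The inclusion $X\hookrightarrow\oX$ is a homotopy equivalence, so $u_T=d_X\psi$ for some $\psi$ which is smooth on $\oX$. Since $\alpha|_Y=0$, \eqref{EqMaxwell} gives
\[
  \int_X|u_T|^2\,\alpha|dh|=\int_X\la\psi,\delta_X(\alpha u_T)\ra\,|dh|=0.
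\]
Likewise $(\star u)_T=0$. In each degree, $(\star u)_T=\pm{\star_hu_N}$, so $u=0$ on $M$, and Lemma~\ref{LemmaUC} finishes the proof.
\end{proof}

\begin{prop}
\label{PropZero}
Let $u,v\in\cS$, and suppose that $w=t_*u+v$ solves $Dw=0$. Then $u=0$, and $v$ is a Maxwell field.
\end{prop}

\begin{proof}
The form $f=dw=-\delta w$ is a Maxwell field, and both $f$ and $\star f$ are exact. By Lemma~\ref{LemmaNoHair}, $f$ vanishes as soon as it is stationary. This settles the case $u=0$.

In general, $u=\cL_{\pa_t}w$ is a stationary solution of $Du=0$, hence a Maxwell field by the case just treated. Thus $\cL_{\pa_t}f=du=0$, so again $f=0$, that is, $dw=0$ and $d{\star w}=0$. Cartan's formula now gives
\[
  u=d(\iota_{\pa_t}w),\qquad\star u=d(\iota_{\pa_t}{\star w}),
\]
and $u=0$ by Lemma~\ref{LemmaNoHair}.
\end{proof}

In particular, $\cH$ is the space of stationary Maxwell fields. Suppose that $\wt D(\sigma)^{-1}$ had a pole of order $N\geq 2$ at $0$. Choose $f\in\cS$ so that $v(\sigma)=\sigma^N\wt D(\sigma)^{-1}f$ satisfies $v(0)\neq 0$. Differentiating $D(e^{-i\sigma t_*}v(\sigma))=\sigma^Ne^{-i\sigma t_*}f$ at $\sigma=0$ gives $D(-it_*v(0)+v'(0))=0$, contrary to Proposition~\ref{PropZero}. This proves Theorem~\ref{ThmMain}\eqref{ItSimple}. Part~\eqref{ItStar} follows, since $\star$ is invertible, commutes with $\Box$ and $\cL_{\pa_t}$, and preserves Maxwell fields.

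\subsection{Cohomological interpretation of zero resonant states}
\label{SubsecCoho}

Equip $Y$ with the metric $\gamma|_{\mu=0}$, and let $\Delta_Y=d_Y\delta_Y+\delta_Yd_Y$. On $\cS$ we have
\begin{equation}
\label{EqR}
  Rd=-d_YR,\qquad R\delta=\delta_YR,\qquad\text{hence}\quad R\Box=-\Delta_YR.
\end{equation}
Indeed, $Ru$ is the pullback of $\alpha u_N=\wt u_1+d\mu\wedge\wt u_3$ to $Y$, so the first identity is immediate from \eqref{EqSplit}. The second holds because $b|_Y$ is locally constant and
\[
  \alpha(\delta u)_N=\alpha\,\delta_X(\alpha^{-1}\wt u_1+e^1\wedge u_3)=b^{-1}\delta_\gamma(b\wt u_1)+\cO(\alpha).
\]
Consequently, \emph{if $Rv$ is harmonic, then $dv,\delta v\in\cD$}. In particular, $d$ and $\delta$ preserve $\cD$. For $u,v\in\cD$, put
\[
  (u,v)=\int_X\bigl(\la u_T,v_T\ra+\la u_N,v_N\ra\bigr)\,\alpha|dh|.
\]
Then $(u,u)=0$ if and only if $u=0$ on $M$. By \eqref{EqSplit} and Green's formula on $\oX$, whose boundary terms contain the factor $\alpha|_Y=0$,
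\begin{equation}
\label{EqAdjoint}
  (du,v)=-(u,\delta v),\qquad u,v\in\cD.
\end{equation}

\begin{lemma}
\label{LemmaHodge}
We have $\cK\cap\cD=\cH$ and $\cS=\cK\oplus\Box\cS$.
\end{lemma}

\begin{proof}
Lemma~\ref{LemmaNoHair} gives $\cH\subset\cK\cap\cD$. Conversely, if $u\in\cK\cap\cD$, then $(Du,Du)=-(\Box u,u)=0$ by \eqref{EqAdjoint}, so $Du=0$ by Lemma~\ref{LemmaUC}.

Next, suppose that $u=\Box v\in\cK$, with $v$ in the domain of \eqref{EqFredholm}. Then $v$ is smooth, and $\Delta_Y^2Rv=0$ by \eqref{EqR}, so $Rv$ is harmonic. Hence $Dv\in\cD$, and $u=D(Dv)\in\cK\cap\cD=\cH$. Therefore $(u,u)=-(Dv,Du)=0$, and $u=0$ by Lemma~\ref{LemmaUC}. Thus the kernel and the range of \eqref{EqFredholm} at $\sigma=0$ intersect trivially. As the index is $0$, they are complementary in $H^{m-1}$. The regularity statement following \eqref{EqFredholm} gives the same decomposition for smooth forms.
\end{proof}

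\begin{proof}[Proof of Theorem~\ref{ThmMain}\eqref{ItCoho}]
Given $u\in\cS^k$, use Lemma~\ref{LemmaHodge} to write
\begin{equation}
\label{EqDecomp}
  u=u'+\Box v,\qquad u'\in\cK^k,\quad v\in\cS^k.
\end{equation}
By \eqref{EqR}, $Ru'$ is harmonic and $Ru=Ru'-\Delta_YRv$; that is, $Ru'$ is the harmonic part of $Ru$. Since $Ru$ can be any smooth $(k-1)$-form on $Y$, the map $R$ sends $\cK^k$ onto the space of harmonic $(k-1)$-forms, which we identify with $H^{k-1}(Y)$. Its kernel is $\cH^k$ by Lemma~\ref{LemmaHodge}.

It remains to identify $\cH^k$. Near $Y$,
\[
  u_T=\wt u_0+d\mu\wedge\Bigl(\wt u_2+\frac{b}{2\mu}\wt u_1\Bigr),\qquad\alpha u_N=\wt u_1+d\mu\wedge\wt u_3.
\]
So $u\mapsto(u_T,\alpha u_N)$ identifies $\cD^k|_M$ with the space of pairs of smooth forms on $\Xeven$, of degrees $k$ and $k-1$, of which the second pulls back to zero on $Y$. By \eqref{EqSplit}, $d$ becomes $d_X\oplus(-d_X)$. By de Rham's theorem, the cohomology of $(\cD|_M,d)$ in degree $k$ is therefore $H^k(\oX)\oplus H^{k-1}(\oX,Y)$. We claim that each class has exactly one representative in $\cH^k$; this defines the first map in \eqref{EqSequence} and completes the proof.

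For uniqueness, let $u\in\cH$ and $u=dv$ on $M$, with $v\in\cD$. Then $(u,u)=-(v,\delta u)=0$, so $u=0$ by Lemma~\ref{LemmaUC}.

For existence, let $u\in\cD^k$ be closed on $M$, and consider \eqref{EqDecomp}. Since $Ru=0$, we have $Ru'=0$ and $\Delta_YRv=0$. Hence $u'\in\cH^k$ and $dv,\delta v\in\cD$. Applying $d$ to \eqref{EqDecomp} gives $d\delta dv=0$ on $M$, so $(\delta dv,\delta dv)=-(d\delta dv,dv)=0$. Thus $u=u'+d(\delta v)$ on $M$, and $u'$ represents the class of $u$.
\end{proof}

\begin{cor}
\label{CorOrder}
The pole of $\wt\Box(\sigma)^{-1}$ at $0$ has order $1$ if the natural map $\kappa\colon H^*(\oX,Y)\to H^*(\oX)$ is zero, and order $2$ otherwise.
\end{cor}

\begin{proof}
Write $\wt D(\sigma)^{-1}=\sigma^{-1}B+\cO(1)$. Expanding $\wt D(\sigma)\wt D(\sigma)^{-1}=I=\wt D(\sigma)^{-1}\wt D(\sigma)$ at $0$ shows that $\ran B=\cH$ and $\ker B=D\cS$. So the coefficient $B^2$ of $\sigma^{-2}$ in $\wt\Box(\sigma)^{-1}$ vanishes if and only if $\cH\subset D\cS$, that is, if and only if $D\colon\cK\to\cH$ is onto. By Theorem~\ref{ThmMain} and the long exact sequence of the pair $(\oX,Y)$, the rank of this map is
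\[
  \dim\cK-\dim\cH=\dim H^*(Y)=\dim\cH-2\operatorname{rank}\kappa.\qedhere
\]
\end{proof}

\section{Results for Schwarzschild--de Sitter and Kerr--de Sitter space}
\label{SecKdS}

In Boyer--Lindquist coordinates, the Kerr--de Sitter metric is
\[
  g_a=\frac{\Delta_r}{\Xi^2\varrho^2}(dt-a\sin^2\theta\,d\phi)^2-\varrho^2\Bigl(\frac{dr^2}{\Delta_r}+\frac{d\theta^2}{\Delta_\theta}\Bigr)-\frac{\Delta_\theta\sin^2\theta}{\Xi^2\varrho^2}\bigl((r^2+a^2)\,d\phi-a\,dt\bigr)^2,
\]
where, with $\lambda=\Lambda/3$,
\begin{gather*}
  \Delta_r=(r^2+a^2)(1-\lambda r^2)-2M_\bullet r,\qquad\Delta_\theta=1+\lambda a^2\cos^2\theta,\\
  \varrho^2=r^2+a^2\cos^2\theta,\qquad\Xi=1+\lambda a^2.
\end{gather*}
The horizons lie at the two largest roots $r_-<r_+$ of $\Delta_r$. One sets $t_*=t-F(r)$ and $\phi_*=\phi-\Psi(r)$, where near $r_\pm$, modulo smooth functions,
\begin{equation}
\label{EqStar}
  F'\equiv\pm\Xi(r^2+a^2)/\Delta_r,\qquad\Psi'\equiv\pm\Xi a/\Delta_r.
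\end{equation}
For small $|a|$, this makes $g_a$ a smooth family of stationary metrics on a fixed manifold $\wt M$, see \cite[\S3]{HVStab}.

For $\eta>0$, let $\cV_a^k$ be the span of those smooth $k$-form solutions of $\Box_{g_a}u=0$ which are of the form $e^{-i\sigma t_*}\sum_{j=0}^Jt_*^jv_j$, with $v_j$ stationary and $\Im\sigma>-\eta$. To pass from resonances to decay, one needs high energy estimates at the trapped set, which we quote from \cite{HintzTensor}, as do Hintz and Vasy. Precisely, we use that for sufficiently small $\eta>0$, and then for small $|a|$, the Fredholm theory \eqref{EqFredholm} holds for $g_a$ \cite[\S6]{VasyKdS}, and:
\begin{enumerate}
\item[(a)] Every solution of $\Box_{g_a}u=0$ with smooth initial data differs from an element of $\cV_a=\bigoplus_k\cV_a^k$ by a form which is $\cO(e^{-\eta t_*})$ together with all its derivatives \cite[Theorem~2.1]{HintzTensor}.
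\item[(b)] The dimension of $\cV_a^k$ is finite and independent of $a$, and $\cV_a^k$ has a basis which depends continuously on $a$ in $\CI$ \cite[\S5.1, in particular Proposition~5.11]{HVStab}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{ThmKdS}]
The Schwarzschild--de Sitter metric $g_0$ satisfies \eqref{EqMetric} and \eqref{EqCollar} with $\mu=\Delta_r/r^2$, $b=2/|\pa_r\mu|$ and $\Xeven=[r_-,r_+]\times\mathbb{S}^2$. Here $H^*(\oX)$ has one generator in each of the degrees $0,2$, and $H^*(\oX,Y)$ in each of the degrees $1,3$, so $\kappa=0$; moreover $Y=\mathbb{S}^2\sqcup\mathbb{S}^2$. By Theorem~\ref{ThmMain} and Corollary~\ref{CorOrder}, for small $\eta$ the spaces $\cV_0^k=\cK^k$ have dimensions $1,2,2,2,1$, and $\cH^1=\cH^3=0$. By (b), the spaces $\cV_a^k$ have the same dimensions. We show that they consist of stationary solutions by finding this many of them.

In degrees $0$ and $4$, take $1$ and $\star 1$. In degree $2$, let $\zeta=r-ia\cos\theta$ and
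\[
  \omega_1=(dt-a\sin^2\theta\,d\phi)\wedge dr,\qquad\omega_2=\sin\theta\,d\theta\wedge\bigl((r^2+a^2)\,d\phi-a\,dt\bigr).
\]
These forms are smooth on $\wt M$ by \eqref{EqStar}. The expression for $g_a$ shows that $\star\omega_1=\pm\omega_2$, and $\star^2=-1$ on $2$-forms. So the Coulomb field
\begin{equation}
\label{EqCoulomb}
  \Phi=\zeta^{-2}(\omega_1+i\omega_2)=-dt\wedge d\Bigl(\frac{1}{\zeta}\Bigr)+d\phi\wedge d\Bigl(\frac{a+ir\cos\theta}{\zeta}\Bigr)
\end{equation}
is closed and satisfies $\star\Phi=\mp i\Phi$. Hence $\Re\Phi$ and $\Im\Phi$ are two independent stationary Maxwell fields. For $a=0$, they are $r^{-2}\,dt\wedge dr$ and the volume form of $\mathbb{S}^2$.

In degree $1$, consider the two independent functionals
\[
  \ell_\pm(f)=\int_{\{t_*=0,\ r=r_\pm\}}\iota_{\pa_t}{\star f}
\]
on stationary $1$-forms. They annihilate $\Box_{g_a}v=\delta dv+d\psi$, where $v$ is stationary and $\psi=\delta v$. Indeed, $\iota_{\pa_t}{\star\delta dv}=\pm d(\iota_{\pa_t}{\star dv})$ is exact. Furthermore, $\ell_\pm(d\psi)$ is a constant multiple of the integral of $\varrho^2g_a^{-1}(dr,d\psi)$ against $\sin\theta\,d\theta\,d\phi_*$. By \eqref{EqStar}, the integrand equals $\pm\Xi a\,\pa_{\phi_*}\psi$ at $r=r_\pm$, so the integral vanishes. Since the index is $0$, there are at least two independent stationary solutions of degree $1$. Their Hodge duals take care of degree $3$.

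The assertions about $\Box$ now follow from (a). If $Du=0$, then $D$ annihilates the limit of $u$, and hence also its odd degree part. But $D$ is injective on $\cV_0^1\oplus\cV_0^3$, because $\cH^1=\cH^3=0$, and by (b) it remains injective on $\cV_a^1\oplus\cV_a^3$ for small $|a|$.
\end{proof}

\end{document}
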